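\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\codim}{\operatorname{codim}}

\begin{document}

\title[Embedding periodic maps by meromorphic functions]
{Embedding periodic maps of surfaces into spheres by meromorphic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
C.~Wang, S.~Wang and Z.~Wang found the least dimension of a sphere into which a periodic map of order $n\ge 3g$ on a closed oriented surface of genus $g$ embeds equivariantly. We give a short proof of their theorem. One formula yields all the embeddings into $S^4$ and $S^6$, one lemma yields the lower bounds, and no table of periodic maps is quoted. We also give a short proof of their theorem that every integer $m>1$ is the least dimension for infinitely many periodic maps.
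\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

By the theorem of Mostow \cite{Mos} and Palais \cite{Pal}, a smooth action of a finite group on a closed manifold is the restriction of an action on some sphere. We are concerned with how small that sphere can be when the group is cyclic and the manifold is $\Sigma_g$, the closed connected oriented surface of genus $g$. All periodic maps and group actions below are smooth and preserve orientation.

\begin{definition}
Let $f$ be a periodic map on $\Sigma_g$ and let $G=\langle f\rangle$. An embedding $e:\Sigma_g\to S^m$ is \emph{equivariant} if $G$ has an action on $S^m$, not necessarily linear, which commutes with $e$. The least $m$ admitting a smooth equivariant embedding is denoted by $D_g(f)$.
\end{definition}

Free maps in positive genus have $D_g(f)=3$ by the work of Nielsen \cite{Ni}. The maps which embed into $S^3$ were listed for $g=2$ in \cite{GWWZ} and for all $g$ in \cite{NWW}, and extensions over $S^4$ were studied in \cite{WW1}. The two theorems below are due to C.~Wang, S.~Wang and Z.~Wang \cite[Theorems 1.4 and 1.6]{WWW}, and our purpose is to prove them more simply. As in that paper, $f$ has \emph{type} $(\bar g:n_1,\dots,n_l)$ when the orbifold $\Sigma_g/G$ has genus $\bar g$ and singular points of indices $n_1,\dots,n_l$.

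\begin{theorem}\label{main1}
Suppose that $g>0$ and that the periodic map $f$ on $\Sigma_g$ has order $n\ge 3g$. If $f$ is a free map of the torus, or if $(g,n)=(2,6)$ and $f$ has type $(0:2,2,3,3)$, then $D_g(f)=3$. For every other $f$,
\[
D_g(f)=\begin{cases}
4&\text{if $(g,n)=(1,4)$ or $(2,6)$,}\\
5&\text{if $(g,n)=(1,3)$,}\\
6&\text{otherwise.}
\end{cases}
\]
\end{theorem}

\begin{theorem}\label{main2}
Each integer $m>1$ equals $D_g(f)$ for infinitely many pairs $(\Sigma_g,f)$.
\end{theorem}

Define $\hat D_g(f)$ in the same way as $D_g(f)$, with smooth actions but topological embeddings. It is shown in \cite{WWW} that $\hat D_g(f)\le4$ for all but one of the maps with $D_g(f)=6$ in Theorem~\ref{main1}. Our proofs give the exact values with little extra work.

\begin{proposition}\label{top}
Let $f$ be a map in Theorem~\ref{main1} with $D_g(f)=6$. Then $\hat D_g(f)=6$ if $f$ has type $(0:12,6,4)$, and $\hat D_g(f)=4$ otherwise. The maps in Theorem~\ref{main2} can be chosen so that also $\hat D_g(f)=m$.
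\end{proposition}

\noindent{\bf About the proofs.}
Most of the work in \cite{WWW} goes into the upper bounds. The classifications of Broughton \cite{Br} and Hirose \cite{Hi} give a table of fifteen rows. Each row is matched with a bordered surface in $S^3$ from one of three families, and this surface is then capped off in a join of spheres and smoothed. A later existence theorem of C.~Wang and Z.~Wang \cite[Section 2.2]{WW2} builds equivariant embeddings by general position in a quotient orbifold. It requires ambient dimension at least $5$ and fixed sets of codimension at least $3$, so it does not reach all the cases of Theorem~\ref{main1} (see Remark~\ref{rem:codim}).

We write the embeddings down instead. Apart from the maps with $D_g(f)=3$, the Riemann--Hurwitz formula leads to an equation $y^b=x^\varepsilon(x^s-1)$ for the surface, in which $f$ multiplies $x$ and $y$ by roots of unity. For a suitable monomial $t=x^iy^j$, the embedding is
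\[
\Big(x,\ \frac{y}{1+|y|^2},\ \frac{t}{1+|t|^2}\Big):\ \Sigma_g\longrightarrow S^2\times\CC^2\subset S^6 .
\]
For example, $t=y/x^g$ works for the map of order $4g+2$ on $y^2=x^{2g+1}-1$. When one can take $t=y$, the last coordinate is redundant, and this accounts for the two maps with $D_g(f)=4$. For Theorem~\ref{main2} we connect round $2$-spheres by straight tubes, in place of the constructions in spherical $3$-orbifolds in \cite{WWW}. All of this is done in Section~\ref{sec:examp}.

The lower bounds in Section~\ref{sec:proof} rest on the ideas of \cite[Section 3]{WWW}, namely Smith theory and intersection numbers. For Theorem~\ref{main1} we merge the four separate arguments given there into one lemma about a single fixed set. For Theorem~\ref{main2} we repeat their argument. No result of \cite{WWW}, \cite{WW2}, \cite{NWW}, \cite{Br} or \cite{Hi} is assumed.

\section{Constructions of the embeddings}\label{sec:examp}

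Sections~\ref{subsec:orbits} and~\ref{subsec:formula} give the upper bounds for Theorem~\ref{main1}, and Section~\ref{subsec:tubes} gives the examples for Theorem~\ref{main2}.

\subsection{Singular orbits and an equation for the surface}\label{subsec:orbits}

An invariant metric makes $\Sigma_g$ a Riemann surface on which $G$ acts holomorphically. Over a singular point of index $n_i$ lies a \emph{singular orbit} of length $n/n_i$. Its \emph{monodromy} $c_i\in G$ is the generator of the stabilizer which turns the tangent plane by $2\pi/n_i$. Since $G$ is abelian, $c_i$ is the same at all points of the orbit.

We use two standard facts on coverings (see \cite[Chapter III]{Mir}). First, $c_1\cdots c_l=1$, and the $c_i$ generate $G$ if $\bar g=0$. Second, a cyclic branched covering of the Riemann sphere $\hat\CC$ is determined, up to equivariant isomorphism, by its branch points and their monodromies.

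The next lemma is a coarse form of the classification in \cite{Br,Hi}. The coprimality used in its proof goes back to Harvey \cite{Ha}.

\begin{lemma}\label{orbits}
Let $n\ge3g>0$. Then either $f$ is a free map of the torus, or $(g,n)=(2,6)$ and $f$ has type $(0:2,2,3,3)$, or $\bar g=0$ and there are exactly three singular orbits, of lengths $1,r,s$, where one of the following holds:
\begin{itemize}
\item[(A)] $r=1$, and $n=2s$ or $n=3s$;
\item[(B)] $1<r<s$, $\gcd(r,s)=1$ and $n=rs$;
\item[(C)] $(n,r,s)=(12,2,3)$.
\end{itemize}
In {\rm(A)--(C)}, $s=1$ exactly when $(g,n)=(1,3)$, and $s=2$ exactly when $(g,n)=(1,4)$ or $(2,6)$.
\end{lemma}

\begin{proof}
The Riemann--Hurwitz formula gives
\begin{equation}\label{RH}
0\le\frac{2g-2}{n}=2\bar g-2+\sum_{i=1}^l\Big(1-\frac1{n_i}\Big)\le\frac23-\frac2n .
\end{equation}
We have $l\ne1$ because $c_1\cdots c_l=1$. So if $\bar g>0$, then $\bar g=1$ and $l=0$, and $f$ is a free map of the torus. Assume now that $\bar g=0$. Then $l\ge3$, and any $l-1$ of the $c_i$ generate $G$.

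Suppose that $l\ge4$ and $n_1\le\dots\le n_l$. As $n\ge3$, at least two indices exceed $2$, so \eqref{RH} forces $l=4$ and $n_1=2$. If $n_2\ge3$, then $\frac1{n_2}+\frac1{n_3}+\frac1{n_4}>\frac56$ gives $n_2=n_3=3\le n_4\le5$. This is impossible, since $c_1c_2c_3$ then has order $2$ or $6$. Hence $c_1=c_2$ is the involution of $G$, $c_4=c_3^{-1}$, and $n\le2n_3$. Now \eqref{RH} gives $1-\frac2{n_3}\le\frac23-\frac1{n_3}$. Thus $n_3=n_4=3$ and $(g,n)=(2,6)$.

Suppose that $l=3$, and let $q\le r\le s$ be the lengths of the singular orbits. They are pairwise coprime, because any two of the $c_i$ generate $G$. So $n=dqrs$ for an integer $d$, and the last inequality of \eqref{RH} reads
\[
dqrs\le3(q+r+s-2).
\]
If $q\ge2$, then $q<r<s$ and $2rs\le3(2r+s-3)$. This says that $(2r-3)(s-3)\le0$, which is false. So $q=1$. If $r=1$, then $d\le3$, and $d=n/s\ge2$, which is (A). If $r>1$ and $d=1$, we have (B). If $r>1$ and $d>1$, then $(2r-3)(2s-3)\le3$, so $(r,s)=(2,3)$ and $d=2$, which is (C).

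The last assertion follows from $2g=n+1-r-s$.
\end{proof}

Equations for curves with large cyclic groups of automorphisms are classical; see for instance \cite{Ku,Lo}. We need the following normalization.

\begin{lemma}\label{equation}
In {\rm(A)--(C)}, put $b=n/s$. Then $\Sigma_g$ is the compact Riemann surface of
\begin{equation}\label{curve}
y^b=x^\varepsilon(x^s-1)
\end{equation}
for some $\varepsilon\in\{0,1,-1\}$, and $f$ multiplies $x$ and $y$ by roots of unity. In {\rm(A)} and {\rm(B)}, $\gcd(b,s+\varepsilon)=1$. If $s=2$, and in {\rm(C)}, we may take $\varepsilon=-1$.
\end{lemma}

\begin{proof}
Choose a coordinate $u$ on $\Sigma_g/G\cong\hat\CC$ so that the orbits of lengths $r,s,1$ lie over $0,1,\infty$ respectively in (A) and (B), and over $\infty,1,0$ in (C). Let $c$ be the monodromy at $u=1$. It generates a subgroup $H$ of order $b$. The covering $\Sigma_g/H\to\Sigma_g/G$ has degree $s$ and is unbranched outside $0$ and $\infty$. Hence $\Sigma_g/H$ is a sphere with a coordinate $x$ such that $u=x^s$.

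The $H$-covering $x:\Sigma_g\to\hat\CC$ has monodromy $c$ at each $s$-th root of unity, has some monodromy $c^\varepsilon$ at $0$, and has no other finite branch point. The same is true of \eqref{curve}, with $c$ acting by $y\mapsto e^{2\pi i/b}y$. So the two coverings are isomorphic. The map $f$ multiplies $x$ by an $s$-th root of unity $\omega$. Then $((y\circ f)/y)^b=\omega^\varepsilon$, so $(y\circ f)/y$ is a constant root of unity.

We are free to change $\varepsilon$ modulo $b$. The fibres over $x=0$ and $x=\infty$ are singular orbits, and they have $\gcd(b,\varepsilon)$ and $\gcd(b,s+\varepsilon)$ points. In particular $\gcd(b,s+\varepsilon)$ is $1$ in (A) and (B), and $2$ in (C). In (B), $\gcd(b,\varepsilon)=r=b$, so we take $\varepsilon=0$. In (A) and (C), $\gcd(b,\varepsilon)=1$ and $b\le4$, so we take $\varepsilon=\pm1$, choosing $-1$ if $b=2$. If $(b,s)=(3,2)$, or in (C), the value of $\gcd(b,s+\varepsilon)$ rules out $\varepsilon=1$.
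\end{proof}

\subsection{Equivariant surfaces in $S^m$ for $m\le6$}\label{subsec:formula}

Identify $\hat\CC$ with the unit sphere $S^2\subset\RR^3$, so that multiplication by a root of unity is a rotation. The map $(v,w)\mapsto(v,w)/\sqrt{1+|w|^2}$ embeds $S^2\times\CC^k$ into $S^{2k+2}$ and commutes with rotations of the factors. It is therefore enough to embed into $S^2\times\CC^k$. Define
\[
\phi:\hat\CC\to\CC,\qquad \phi(z)=\frac{z}{1+|z|^2},\qquad\phi(\infty)=0 .
\]
Since $\phi(1/z)=\overline{\phi(z)}$, the map $\phi$ is smooth, and it is a local diffeomorphism at both $0$ and $\infty$. It commutes with multiplication by roots of unity, and it is injective on each circle centred at $0$.

\begin{proposition}\label{formula}
In {\rm(A)--(C)} we have $D_g(f)\le6$. If $s=2$, then $D_g(f)\le4$.
\end{proposition}

\begin{proof}
For a monomial $t=x^iy^j$ with $i,j\in\ZZ$, consider the smooth map
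\[
e=(x,\phi(y),\phi(t)):\Sigma_g\to S^2\times\CC^2 .
\]
By Lemma~\ref{equation} it is equivariant, with $G$ rotating each factor. Its first coordinate is $x$, so it is an embedding provided that it separates the points of each fibre $x^{-1}(a)$ and is an immersion at them.

Let $a\ne\infty$. If the right side of \eqref{curve} is finite and nonzero at $a$, then $x$ is a local coordinate at each of the $b$ points of the fibre. There $y$ takes distinct values of equal modulus, and $\phi$ keeps them distinct. Otherwise the right side has a simple zero or a simple pole at $a$. The fibre is then one point, at which $y$ has a simple zero or pole, so $\phi(y)$ is a local diffeomorphism there. So far $t$ has played no role.

Let $a=\infty$. In (A) and (B) the fibre is one point, at which $x$ and $y$ have poles of the coprime orders $b$ and $s+\varepsilon$. Choose $i,j$ with $ib+j(s+\varepsilon)=1$. Then $t$ has a simple pole, so $\phi(t)$ is a local diffeomorphism there. If $s=2$, then $s+\varepsilon=1$, so we can take $t=y$ and omit the last coordinate of $e$.

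In (C) the equation is $y^4=x^2-x^{-1}$. The fibre over $\infty$ has two points, and $y$ has a simple pole at each, so $e$ is an immersion there. Take $t=y^2/x$. Then $t^2=1-x^{-3}$, and the deck transformation $y\mapsto\sqrt{-1}\,y$ changes the sign of $t$. So $\phi(t)$ equals $\frac12$ at one of the two points and $-\frac12$ at the other.
\end{proof}

The remaining upper bounds come from three well-known surfaces.

\begin{proposition}\label{small}
We have $D_g(f)\le3$ for free maps of the torus and for type $(0:2,2,3,3)$. In {\rm(A)} with $s=1$ we have $D_g(f)\le5$.
\end{proposition}

\begin{proof}
In each case the action of $G$ is unique up to conjugacy and the choice of a generator (compare \cite{Ni}). Indeed, the monodromy of a free map is a surjection $\ZZ^2\to G$, which sends a suitable basis to a generator and the identity. In the other two cases the monodromies must be $(f^3,f^3,f^2,f^4)$ and $(c,c,c)$. A diffeomorphism of the quotients which matches these data, and is holomorphic near the singular points, lifts to a smooth conjugacy. So one example in each case suffices.

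For a free map, rotate a torus of revolution in $\RR^3\cup\{\infty\}$ about its axis.

Next let $\omega=e^{2\pi i/3}$. The map $(z,w)\mapsto(\omega z,-w)$ of $S^3\subset\CC^2$ preserves the graph formed by the three arcs $(\omega^j\sin\theta,\cos\theta)$, $0\le\theta\le\pi$. The boundary of a smooth invariant regular neighbourhood of this graph has genus $2$. The induced map on it preserves orientation, has order $6$ and fixes no point. By Lemma~\ref{orbits} its type is $(0:2,2,3,3)$.

Finally, the torus $\{|z_1|=|z_2|=|z_3|=1,\ z_1z_2z_3=1\}$ lies in a round $5$-sphere in $\CC^3$. The cyclic permutation of the coordinates has order $3$ on it and fixes $(1,1,1)$. By Lemma~\ref{orbits} this is (A) with $s=1$.
\end{proof}

\subsection{A construction from spheres and tubes}\label{subsec:tubes}

\begin{proposition}\label{tubes}
Let $m=2k+\delta$ with $k\ge1$ and $\delta\in\{0,1\}$, and let $p$ be a prime. There is a pair $(\Sigma_g,f)$, with $f$ of order $p^k$ and $D_g(f)\le m$, such that every subgroup of $G$ is the stabilizer of a point of $\Sigma_g$, and $f$ has at least $2+\delta$ fixed points.
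\end{proposition}

\begin{proof}
Write $S^m=(\CC^k\times\RR^\delta)\cup\{\infty\}$, with coordinate vectors $v_0,\dots,v_{k-1+\delta}$. Let $\zeta=e^{2\pi i/p^k}$, and let $F$ be the rotation of order $p^k$ which multiplies the $j$-th coordinate by $\zeta^{p^j}$. (For $j=k$ this factor is $1$.) Put $S_0=\CC v_0\cup\{\infty\}$, and for $1\le j\le k-1+\delta$ put
\[
S_j=\{zv_0+av_j\mid z\in\CC,\ a\in\RR,\ |z|^2+(a-2)^2=1\}.
\]
Any two of the $2$-spheres $F^i(S_j)$, $j\ge0$, are equal or disjoint.

For $j\ge1$ let $\gamma_j$ be the segment from $(j+1)v_0\in S_0$ to $v_0+2v_j\in S_j$. Its interior misses all the spheres, since there the $0$-th coordinate exceeds $1$ and the $j$-th is nonzero. The $\gamma_j$ are pairwise disjoint. So are all the segments $F^i(\gamma_j)$ with $0\le i<p^k$, since the argument of the $0$-th coordinate determines $i$. Form the connected sum of $S_0$ and each $S_j$ along a thin smooth tube following $\gamma_j$, and copy these tubes by the powers of $F$. We obtain a smooth closed $F$-invariant surface $\Sigma$. It is connected, because every sphere is joined to $S_0$.

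Orient $S_0$, extend the orientation across the tube along $\gamma_j$ to $S_j$, and transport it by the powers of $F$. This is consistent, because a power of $F$ which preserves one of the spheres acts on it as a rotation. So $\Sigma$ has an invariant orientation. Let $f=F|\Sigma$. The point $v_j\in\Sigma$ has stabilizer of order $p^j$ for $0\le j\le k-1+\delta$, and $f$ also fixes $0$ and $\infty$.
\end{proof}

\section{Lower bounds and proofs of the theorems}\label{sec:proof}

Fix an equivariant embedding, and regard $\Sigma_g$ as an invariant subset of $S^m$. For a subgroup $H$ of $G$, let $\Fix(H)$ be its fixed set in $S^m$. We need the following classical facts.

\begin{proposition}\label{fix}
\leavevmode
\begin{enumerate}
\item Each component of $\Fix(H)$ is a closed smooth submanifold of even codimension, whose tangent vectors are exactly the vectors fixed by $H$.
\item If $|H|$ is a power of a prime $p$ and $\Fix(H)$ has at least three points, then $\Fix(H)$ is connected, orientable and of positive dimension.
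\item If $\Fix(H)$ is connected and $\Fix(K)\subsetneq\Fix(H)$, then each component of $\Fix(K)$ has dimension at most $\dim\Fix(H)-2$.
\end{enumerate}
\end{proposition}

\begin{proof}
The exponential map of an invariant metric gives (1), the parity coming from the preservation of orientation. Part (3) follows from (1). In (2), $\Fix(H)$ has the mod $p$ homology of a sphere by Smith's theorem (\cite{Sm}, \cite[Chapter III]{Bre}). For odd $p$ it is orientable, because the action gives its normal bundle a complex structure. So for every $p$ each component has a mod $p$ fundamental class, and $\Fix(H)$, not being a pair of points, is connected. For $p=2$ it is either a circle or has $H^1(\Fix(H);\ZZ_2)=0$, so it is again orientable.
\end{proof}

\begin{lemma}\label{lower}
Suppose that $f$ has a fixed point $o$, and that a subgroup $P\subset G$ of prime order fixes at least three points of $\Sigma_g$. Let these points form $G$-orbits of lengths $\ell_1,\dots,\ell_h$, and put $X=\Fix(P)$. Then
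\begin{enumerate}
\item $\dim X\ge1$, and $\dim X\ge2$ if some $\ell_i>1$;
\item $\codim X\ge2$, and $\codim X\ge4$ if the embedding is smooth and none of the sums $\pm\ell_1\pm\dots\pm\ell_h$ is zero.
\end{enumerate}
\end{lemma}

\begin{proof}
By Proposition~\ref{fix}, $X$ is connected and orientable, of positive dimension and even codimension. Also $X\ne S^m$, since $P$ acts nontrivially on $\Sigma_g$. If some $\ell_i>1$, then $o\in\Fix(G)\subsetneq X$, so $\dim X\ge2$.

Suppose that the embedding is smooth and $\codim X=2$. At a point of $X\cap\Sigma_g$ the group $P$ fixes no nonzero tangent vector of $\Sigma_g$, so the intersection is transverse. The group $G$ preserves $X$. It preserves the normal orientation of $X$ at $o$, where the normal plane is $T_o\Sigma_g$, and hence everywhere. So the sign of an intersection point is constant along each orbit, and the intersection number of $X$ and $\Sigma_g$ has the form $\pm\ell_1\pm\dots\pm\ell_h$. This number is zero, since $m\ge3$ and so $H_2(S^m)=0$.
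\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
We have $D_g(f)\ge3$ because $g>0$. So Proposition~\ref{small} settles the free maps and type $(0:2,2,3,3)$, and we are left with (A)--(C) of Lemma~\ref{orbits}. There $f$ has a fixed point, and a subgroup $P$ fixes the points of an orbit of length $\ell$ exactly when $|P|$ divides $n/\ell$. Apply Lemma~\ref{lower} as follows.
\[
\begin{array}{l|c|c|c}
\text{Case}&|P|&\ell_1,\dots,\ell_h&m=\dim X+\codim X\\ \hline
\text{(A)},\ s=1&3&1,1,1&\ge1+4\\
\text{(A)},\ s=2&n/s&1,1,2&\ge2+2\\
\text{(A)},\ s\ge3&n/s&1,1,s&\ge2+4\\
\text{(B)}&\text{a prime factor of }r&1,s&\ge2+4\\
\text{(C)}&3&1,2&\ge2+4
\end{array}
\]
These bounds equal the upper bounds in Propositions~\ref{formula} and~\ref{small}. Thus $D_g(f)$ is $5$ if $s=1$, is $4$ if $s=2$, and is $6$ otherwise. The last assertion of Lemma~\ref{orbits} converts this into the statement of the theorem.
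\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
Take the map $f$ of Proposition~\ref{tubes} and any equivariant embedding into a sphere $S^{m'}$. We argue as in \cite[Lemma 3.5]{WWW}. Let $X_j$ be the fixed set of the subgroup of order $p^j$. Every subgroup is a stabilizer, so
\[
S^{m'}=X_0\supsetneq X_1\supsetneq\dots\supsetneq X_k ,
\]
and $X_k$ has at least $2+\delta$ points. By Proposition~\ref{fix}, the sets $X_0,\dots,X_{k-1}$ are connected, the dimension drops by at least $2$ at each step, and $\dim X_k\ge\delta$. Hence $m'\ge2k+\delta=m$, and $D_g(f)=m$. Different primes $p$ give maps of different orders, so there are infinitely many such pairs.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{top}]
The preceding proof did not use smoothness of the embedding, which gives the last assertion.

In (A) with $s\ge3$ and in (B), the proof of Proposition~\ref{formula} shows that $(x,\phi(y))$ is injective, because only one point lies over $x=\infty$. So $\hat D_g(f)\le4$, and Lemma~\ref{lower} gives $\hat D_g(f)\ge2+2$.

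Case (C) is type $(0:12,6,4)$. The subgroups $\ZZ_2\subset\ZZ_4\subset G$ fix $6$, $4$ and $1$ points of $\Sigma_g$ respectively. Hence, for any equivariant topological embedding,
\[
S^m\supsetneq\Fix(\ZZ_2)\supsetneq\Fix(\ZZ_4)\supsetneq\Fix(G)\ne\emptyset ,
\]
and $m\ge6$ by Proposition~\ref{fix}.
\end{proof}

\begin{remark}\label{rem:codim}
When $m=6$, the last chain forces $\Fix(\ZZ_2)$ to have codimension $2$. So the existence theorem of \cite{WW2} cannot supply the optimal embedding in (C). Its dimension hypothesis also excludes the embeddings into $S^4$. Proposition~\ref{formula} covers both.
\end{remark}

\end{document}
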